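\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Hy}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\artanh}{artanh}

\title{Total curvature and Malament's conjecture for closed timelike curves in the G\"odel universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least total curvature of a closed timelike curve in the G\"odel universe.
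If the angle at the base point is counted, the minimum is $2\pi\sqrt{9+6\sqrt3}$ and is attained only by a circle. This proves the periodic form of a conjecture made by Malament in 1984.
If that angle is not counted, we prove that the curve proposed by Nat\'ario is the unique minimiser.
Both results hold for arbitrary continuous timelike curves. We also obtain the sharp bound for curves that return to their initial position and velocity at a prescribed earlier time.
\end{abstract}

\tableofcontents

\section{Introduction}

The total curvature of a timelike curve is the integral of its proper acceleration. It has a direct physical meaning: a rocket that follows a curve of total curvature $\kappa$ must start with at least $\exp(\kappa)$ times its final mass \cite{HN12}.
Er\"os, Rott and Xu \cite{ERX26} recently defined this quantity for arbitrary timelike curves by means of inscribed poly-segments. They proved a sharp estimate relating it to length and time separation inside a comparison neighbourhood, and showed that the estimate can fail for curves leaving such a neighbourhood.
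This paper treats the basic global question about total curvature: how much of it does a timelike curve need in order to close up?

In Euclidean space the corresponding answer is Fenchel's bound $2\pi$ \cite{Fen29}. It was extended to arbitrary closed curves by Milnor \cite{Mil50} and to non-positive curvature by Alexander and Bishop \cite{AB98}. For certain closed spacelike curves in Minkowski space there is a reversed inequality \cite{YMW16}.

For timelike curves the question requires a spacetime that violates chronology, and the classical case is the G\"odel universe \cite{God49}, which contains closed timelike curves but no closed timelike geodesics. The problem goes back to Chakrabarti, Geroch and Liang \cite{CGL83}.
Malament proved the lower bound $\ln(2+\sqrt5)\approx1.44$ and conjectured that the optimal one is $2\pi\sqrt{9+6\sqrt3}\approx27.67$ \cite{Mal84,Mal85}.
Manchak \cite{Man11} showed that this fails if the initial and final velocities may differ.
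Nat\'ario \cite{Nat12} then found, within a three-parameter family, a candidate minimiser with total curvature about $24.9927$, and suggested that Malament's value is correct for periodic curves.
As far as we know, $\ln(2+\sqrt5)$ has remained the best lower bound for both versions of the problem. We solve both.

Our starting point is Lawden's theory of optimal rocket trajectories \cite{Law63}, in the relativistic form due to Henriques and Nat\'ario \cite{HN12}. The solutions of the optimality conditions along geodesics and along helices were computed in \cite{Nat12}. What was missing is a way to exclude all other competitors, which may alternate between free fall, continuous thrust and corners in an arbitrary manner.
We show that every minimiser has an axis and winds around it. We then construct a closed one-form on the complement of the axis which is a fixed negative multiple of the curvature along continuous thrust, and which has positive integral along every free fall between two thrusts. This gives an exact identity for the total curvature, from which both results follow.

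We write $\TC$ for total curvature, and $\TC^\circ$ when the angle at the base point is included. A $T$-loop is a timelike curve that returns to its initial position $T$ units of time earlier, so a $0$-loop is a closed timelike curve. Section~\ref{sec:prelim} gives the definitions and the coordinates $(t,R,\varphi,z)$. Let $j_0\in(2.38,2.39)$ be the real root of $j^3=4j+4$, and set
\begin{equation}\label{eq:nulambda}
\nu(j):=\sqrt{\tfrac12j^3(j+2)},\qquad \lambda(j):=\tfrac12\sqrt{(j+2)(j^3-4j-4)}.
\end{equation}

\begin{theorem}[Malament's bound]\label{thm:A}
Every $T$-loop $\gamma$ in the G\"odel universe, $T\ge0$, satisfies
\[
\TC^\circ(\gamma)\ \ge\ \mathcal K(T):=\min_{j\ge j_0}\Bigl\{2\pi\bigl(\nu(j)-\lambda(j)\bigr)+\frac{\nu(j)}{\sqrt2}\,T\Bigr\}.
\]
For each $T$, equality holds for exactly one curve up to isometry and reparametrisation, namely one turn of a helix. In particular, every closed timelike curve satisfies
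\[
\TC^\circ(\gamma)\ \ge\ 2\pi\sqrt{9+6\sqrt3},
\]
with equality only for the circle $t=z=0$, $\cosh R=2+\sqrt3$.
\end{theorem}

\begin{theorem}[Optimality of Nat\'ario's curve]\label{thm:B}
Up to isometry and reparametrisation, exactly one closed timelike curve in the G\"odel universe minimises $\TC$. It consists of a geodesic segment, an arc of a helix and a second geodesic segment, joined at two corners. Its parameters form the unique critical point of the explicit function $F$ in \eqref{eq:F}, and its total curvature is the value of $F$ at that point.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Let $\Hy$ be the oriented hyperbolic plane of curvature $-1$, and let $J$ denote rotation by $\pi/2$. In polar coordinates $(R,\varphi)$, the form $\omega:=(\cosh R-1)\,\dd\varphi$ is a primitive of the area form, and $|\omega|=\tanh(R/2)$.

\begin{definition}[G\"odel universe]
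Let $\G:=\R\times\Hy$ carry the metric $g:=(\dd t+\sqrt2\,\omega)^2-g_\Hy$, time-oriented by $\partial_t$. The \emph{G\"odel universe} is $\G\times\R$ with the metric $g-\dd z^2$. We denote the translation $t\mapsto t+T$ by $\Phi_T$.
\end{definition}

A change of pole alters $\omega$ by an exact form, and is compensated by adding a function on $\Hy$ to $t$. Hence the increment $\Delta t$ along a curve with closed projection to $\Hy$ does not depend on the pole.

A continuous curve is called \emph{timelike} if it is locally increasing for the chronological relation of a convex normal neighbourhood. Every sufficiently fine partition then determines an inscribed timelike poly-segment, obtained by joining consecutive points by short geodesics.

\begin{definition}[{Total curvature, cf.\ \cite[Definition 3.2]{ERX26}}]
Let $\gamma\colon[0,1]\to\G\times\R$ be timelike. For an inscribed poly-segment $\Pi$, let $\kappa^*(\Pi)$ be the sum of the hyperbolic angles at its interior vertices. Then $\TC(\gamma)$ is the upper limit of $\kappa^*(\Pi)$ as the mesh tends to zero.

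We call $\gamma$ a \emph{$T$-loop} if $\gamma(1)=\Phi_{-T}(\gamma(0))$. In this case $\TC^\circ(\gamma)$ is defined in the same way, after adding to $\kappa^*(\Pi)$ the angle between the final tangent of $\Pi$ and the image of its initial tangent under $\Phi_{-T}$.
\end{definition}

For $C^2$ curves, $\TC$ is the integral of the proper acceleration \cite[Proposition 3.4]{ERX26}. No causality condition is needed here, since angles are measured with the metric. For piecewise $C^2$ curves one adds the angles at the corners, because a short chord across a corner points asymptotically in a direction between the two tangents.

Next we fix a frame on $\G$. Given $(t,x)\in\G$, transport a fixed positive orthonormal frame radially from the pole to $x$ and rotate it by the angle $t/\sqrt2$. The resulting frame $(f_1,f_2)$ has connection form $(\dd t+\sqrt2\,\omega)/\sqrt2$. This identifies $\G$ with the universal cover of the frame bundle $SO_0(1,2)$ of $\Hy$. We view $\Hy$ as a hyperboloid in $\R^{1,2}$, with product $\langle\cdot,\cdot\rangle$ of signature $(-,+,+)$. Define left-invariant vector fields by
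\begin{equation}\label{eq:frame}
X_0f_1=f_2,\qquad X_0f_2=-f_1,\qquad X_ix=f_i,\qquad X_if_i=x\quad(i=1,2),
\end{equation}
all other derivatives of $x,f_1,f_2$ being zero. Then
\[
[X_0,X_1]=X_2,\qquad[X_0,X_2]=-X_1,\qquad[X_1,X_2]=-X_0,
\]
and $\partial_t=X_0/\sqrt2$, $X_1$, $X_2$ form a $g$-orthonormal frame.

A future unit vector has the form $E\partial_t+v_1X_1+v_2X_2$, where $v\in\R^2$ and
\[
S:=|v|=\sinh\chi,\qquad E=\cosh\chi .
\]
We identify $v$ with $v_1f_1+v_2f_2\in T_x\Hy$, and similarly for other vectors in $\R^2$. The hyperbolic angle is the distance function of the hyperbolic metric $|\dd v|_{\rm hyp}^2:=|\dd v|^2-\dd E^2$ on $\R^2$.

By the Euler--Lagrange equations, a geodesic has constant $E$ and its projection satisfies $\nabla_{\dot x}\dot x=\sqrt2EJ\dot x$. Since the frame turns at the rate $E/\sqrt2$, this means $\dot v=EJv/\sqrt2$. Consequently, a general unit speed timelike curve has proper acceleration $|\dot v-EJv/\sqrt2|_{\rm hyp}$. Along any causal curve we write $\dd\sigma:=\dd t+\sqrt2\,\omega$, and $\dd s$ for the length element of the projection.

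\begin{lemma}[Causal geodesics]\label{lem:geod}
A causal geodesic in $\G$ with speed $V=\dd s/\dd\sigma\in[0,1]$ projects to a circle of radius $\artanh(V/\sqrt2)$. Its period in $\sigma$ is $2\pi e$, where $e:=(2-V^2)^{-1/2}\le1$, and $t$ increases by $2\pi(\sqrt2-e)>2$ in each period. In particular, $\Delta t>0$ along every causal geodesic segment with closed projection.
\end{lemma}

\begin{proof}
For $V>0$ the projection has geodesic curvature $\sqrt2/V$, so it is a circle whose radius has hyperbolic cosine $\sqrt2e$. Its length is $2\pi eV$ and its area is $2\pi(\sqrt2e-1)$. Now integrate $\dd t=\dd\sigma-\sqrt2\,\omega$. The case $V=0$ is immediate.
\end{proof}

Finally, we recall our main tool.

\begin{theorem}[{Maximum Principle, cf.\ \cite{PBGM62}, \cite[Chapter 12]{AS04}}]\label{thm:PMP}
Consider a smooth control system $\dot y=\mathcal F(y,c)$ on a manifold, with controls $c$ in a subset $\mathcal C\subset\R^d$, and a continuous function $L$ on $\mathcal C$. Suppose a bounded measurable control minimises $\int_0^1L(c)\,\dd r$ among uniformly nearby trajectories for which $(y(0),y(1))$ lies in a given submanifold $\mathcal B$. Then there are $\epsilon\in\{0,1\}$ and a Lipschitz covector $\psi$ along the trajectory, not both zero, such that:
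\begin{enumerate}
\item[(i)] $\psi$ solves Hamilton's equations for $\psi(\mathcal F(y,c(r)))$;
\item[(ii)] for almost every $r$, $c(r)$ maximises $\psi(\mathcal F(y,c))-\epsilon L(c)$ over $\mathcal C$;
\item[(iii)] $(\psi(0),-\psi(1))$ annihilates the tangent space of $\mathcal B$.
\end{enumerate}
\end{theorem}

\section{Minimisers of total curvature}\label{sec:min}

In this section we show that minimisers exist and derive the equations they satisfy. As is usual in impulsive control \cite{BR88}, we choose a parameter in which a corner occupies an interval. Dots now denote derivatives in this parameter $r$.

\begin{definition}[Admissible paths]
An \emph{admissible path} is a Lipschitz map $(\gamma,v)\colon[0,1]\to\G\times\R^2$ such that
\begin{equation}\label{eq:control}
\dot\gamma=a\,(E\partial_t+v_1X_1+v_2X_2),\qquad \dot v=aEJv/\sqrt2+b,
\end{equation}
where $a\ge0$ does not vanish almost everywhere. Its \emph{cost} is $\kappa:=\int\dd\kappa$, where $\dd\kappa:=|b|_{\rm hyp}\,\dd r$.

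Problem $(\mathrm P_T)$ is to minimise $\kappa$ among paths for which $\Phi_{-T}$ maps the initial point and velocity to the final ones. Problem $(\mathrm F)$ is to minimise $\kappa$ subject only to $\gamma(1)=\gamma(0)$; in this case we set $T=0$.
\end{definition}

We write $x$ for the projection of $\gamma$ to $\Hy$, so that $\dd\sigma=aE\,\dd r$ and $\dd s=aS\,\dd r$. As a control, $b$ is always expressed in a global orthonormal frame of $|\cdot|_{\rm hyp}$. The cost then depends on the control alone.

\begin{proposition}[Existence and reduction]\label{prop:exist}
Problems $(\mathrm P_T)$ and $(\mathrm F)$ have minimisers. Their minima are lower bounds for $\TC^\circ$ on $T$-loops and for $\TC$ on $0$-loops, respectively. A loop that attains the bound lies in a slice $z=\mathrm{const}$ and is, up to reparametrisation, the curve $\gamma$ of a minimiser.
\end{proposition}

\begin{proof}
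One turn around a circle of radius $R$ at speed $V<1$ has $\Delta t=2\pi(V^{-1}\sinh R-\sqrt2(\cosh R-1))$. This takes every value $-T\le0$, so competitors exist. Consider competitors with $\kappa\le\kappa_0$, and let $\Sigma:=\int\dd\sigma$.

First, $\Sigma\ge1$. Otherwise $R<1$ with respect to the pole $x(0)$, so $\sqrt2|\omega|<1$ along the path and $\Delta t>0$.

Next we bound $\Sigma$ from above. By \eqref{eq:control}, the vector $v/E$ rotates with angular velocity $1/\sqrt2$ with respect to $\sigma$, up to an error whose total variation is at most $\int\dd\kappa/E$. A piece of bounded $\sigma$-length on which this integral is small is therefore close to the causal geodesic with the same initial data. This closeness is uniform for the left-invariant Riemannian metric $(\dd t+\sqrt2\,\omega)^2+g_\Hy$, in which $\dd t$ is bounded. Cut the path into successive pieces, each as long in $\sigma$ as the period of the geodesic with the same initial data, and a shorter remainder. By Lemma~\ref{lem:geod}, there is a universal $\varepsilon>0$ such that $t$ increases by at least $1$ on each full piece of cost at most $\varepsilon$. There are at most $\kappa_0/\varepsilon+1$ other pieces, and on each of them $t$ decreases by less than $3$, since $\dd t\ge(1-\sqrt2)\,\dd\sigma$. As $\Delta t\le0$, the number of pieces is bounded, and hence so is $\Sigma$.

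The function $E$ is bounded as well. Indeed, $\chi$ varies by at most $\kappa_0$ along each path. If $E$ were unbounded along a sequence of paths, then $\int\dd\kappa/E\to0$ along a subsequence. After left translations, a further subsequence would converge to a null geodesic segment with $\Sigma\ge1$, closed projection and $\Delta t\le0$. This contradicts Lemma~\ref{lem:geod}.

Now translate a minimising sequence to a common initial point and parametrise each path so that $a+|b|_{\rm hyp}$ is constant. Along a subsequence, the paths converge uniformly and the controls weakly. The system is linear in the controls, the cost is lower semicontinuous, and $\Sigma\ge1$ persists. So the limit is a minimiser.

Finally, let $\Pi$ be a poly-segment inscribed in a loop in $\G\times\R$. Write its unit tangent as $\cosh\beta\,(E\partial_t+v_1X_1+v_2X_2)+\sinh\beta\,\partial_z$. The hyperbolic metric on unit vectors is $\dd\beta^2+\cosh^2\!\beta\,|\dd v|^2_{\rm hyp}$. The projection of $\Pi$ to $\G$ is a timelike poly-segment, and filling in its corners gives a competitor whose cost $\kappa$ is the sum of its angles. Hence
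\[
\kappa^*(\Pi)^2\ge\kappa^2+(\operatorname{Var}\beta)^2,
\]
where the closing angle is included in the case of $(\mathrm P_T)$. This proves the lower bounds.

If a loop attains the bound, inscribed poly-segments with mesh tending to zero give a minimising sequence with $\operatorname{Var}\beta\to0$. Since $z$ returns to its initial value, $|\beta|\le\operatorname{Var}\beta$. As $\Sigma$ is bounded, $z$ is constant on the loop. A subsequence converges to a minimiser as above, and the poly-segments also converge to the loop.
\end{proof}

From now on we fix a minimiser of either problem, parametrised so that $a+|b|_{\rm hyp}$ is a positive constant. For a covector $(\xi,P)$ at $(\gamma,v)$, set
\begin{gather*}
\mu:=-\xi(X_0),\qquad m:=(\xi(X_1),\xi(X_2)),\qquad p:=-P\cdot Jv,\\
h:=v\cdot m-\frac{E(\mu+p)}{\sqrt2},\qquad f:=|P|^2+(P\cdot v)^2 .
\end{gather*}
Here $h$ generates the geodesic flow, and $f$ is the squared norm of $P$ dual to $|\cdot|_{\rm hyp}$. The covector $P$ is Lawden's primer. The next statement is a version of the conditions in \cite{HN12} that assumes no regularity.

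\begin{proposition}[Optimality conditions]\label{prop:PMP}
Let $k:=|b|_{\rm hyp}$. Along the minimiser there is a solution $(\xi,P)$ of Hamilton's equations for $ah+\frac12kf$ such that
\[
h\equiv0,\qquad f\le1,\qquad k(1-f)=0 .
\]
The number $\nu:=\mu-p$ and the vector $Q:=\mu x+Jm\in\R^{1,2}$ are constant. In $(\mathrm F)$, $P$ vanishes at both ends. In $(\mathrm P_T)$, the solution is periodic up to $\Phi_{-T}$, and we regard $r$ as a point of $\R/\mathbb Z$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:PMP} with $\gamma(0)$ and $\gamma(1)$ fixed. The function to be maximised is $ah+P\cdot b-\epsilon|b|_{\rm hyp}$, so $h\le0$, $ah=0$ and $f\le\epsilon$. If $\epsilon=0$, then $P\equiv0$. The equation for $P$ then gives $m=\mu v/(\sqrt2E)$ almost everywhere on $\{a>0\}$, and $h=0$ forces $\xi=0$ there. This is impossible, so $\epsilon=1$. The maximum condition now says that $k(1-f)=0$ and that $b$ is $k$ times the vector dual to $P$. This gives the stated Hamiltonian.

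The commutation relations yield
\begin{equation}\label{eq:adj}
\dot\mu=a\,m\cdot Jv,\qquad \dot m=-aEJm/\sqrt2+a\mu Jv .
\end{equation}
Together with \eqref{eq:frame}, this gives $\dot Q=0$. The function $p$ generates the clockwise rotation of $(v,P)$, under which only the term $v\cdot m$ of the Hamiltonian changes. Hence $\dot p=a\,m\cdot Jv=\dot\mu$. The boundary conditions for $P$ follow from (iii), and those for $\xi$ from the constancy of $Q$.

It remains to show that $h\equiv0$. In $(\mathrm P_T)$, $h$ vanishes somewhere. In $(\mathrm F)$, we have $f<1$ near both ends, so $k=0$, $a>0$ and $h=0$ there. Thus $h$ vanishes at both ends of any component of $\{h<0\}$. On such a component $a=0$, so $m,\mu,p$ are constant and $v$ traverses a non-trivial geodesic segment of $|\cdot|_{\rm hyp}$. There $h$ is a linear function of $(E,v)$ that vanishes at both ends. It therefore vanishes on the whole segment, a contradiction.
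\end{proof}

The equations are unchanged if $(\xi,P,k)$ is replaced by its negative. We allow this change, so $k$ has a fixed sign and $\dd\kappa=|k|\,\dd r$. Set $\Lambda:=-\langle Q,Q\rangle=\mu^2-|m|^2$ and $\Gamma:=\nu^2/2-\Lambda$. Then
\begin{equation}\label{eq:h0}
v\cdot m=\frac{E(2p+\nu)}{\sqrt2},\qquad D:=|m|^2=(p+\nu)^2-\Lambda=\frac{(2p+\nu)^2}2+\Gamma-p^2 .
\end{equation}
Since $S<E$, it follows that $p^2<\Gamma$ wherever $m\ne0$.

\begin{lemma}[The axis of a minimiser]\label{lem:axis}
After a change of sign if necessary, $Q=\lambda O$ with $O\in\Hy$ and $0<2\lambda<\nu$. In particular, $\nu^2/4<\Gamma<\nu^2/2$. Along the path $S>0$ and $x\ne O$, and $x$ winds $N\ge1$ times around $O$. With $O$ as pole, $\mu=\lambda\cosh R$ and
\begin{equation}\label{eq:eta}
\dd t-\sqrt2\Bigl(1-\frac\lambda\nu\Bigr)\dd\varphi=\eta(p)\,\dd\sigma,\qquad \eta(p):=-\frac{p\,(p+2\Gamma/\nu)}{(p+\nu)^2-\lambda^2}.
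\end{equation}
\end{lemma}

\begin{proof}
If $Q=0$, then $m=\mu=0$, and \eqref{eq:h0} gives $p=0$. Hamilton's equations then imply that $P\cdot v$ has derivative $k|P|^2$. The boundary conditions force $k=0$, so the path is a geodesic, contradicting Lemma~\ref{lem:geod}.

So $Q\ne0$. Regard $\mu=-\langle Q,x\rangle$ as a function on all of $\Hy$, and $m=-J\nabla(-\mu)$ as a vector field on $\Hy$; thus $Jm=-\nabla\mu$ is the tangential part of $Q$. We have $\Delta\mu=2\mu$ and $|m|^2=\mu^2-\Lambda$. Therefore, where $m\ne0$, the form $\varpi:=m^\flat/|m|^2$ is closed and $\dd(\mu\varpi)$ is the area form. Along the path, \eqref{eq:h0} gives
\begin{equation}\label{eq:varpi}
\varpi=\frac{2p+\nu}{\sqrt2D}\,\dd\sigma,\qquad\text{hence}\qquad \dd\sigma-\sqrt2\Bigl(\mu-\frac\nu2\Bigr)\varpi=\frac{\Gamma-p^2}{D}\,\dd\sigma .
\end{equation}
If $\Lambda\le0$, then $m$ has no zeros, so $\varpi$ and $\omega-\mu\varpi$ are exact on $\Hy$. Integrating \eqref{eq:varpi} then gives $\Delta t>0$, which is false.

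Thus we may assume $Q=\lambda O$ with $\lambda=\sqrt\Lambda>0$. With $O$ as pole, $\mu=\lambda\cosh R$, $m=\lambda\partial_\varphi$, $\varpi=\dd\varphi/\lambda$ and $\omega=m^\flat/(\mu+\lambda)$. By \eqref{eq:h0}, $|2\mu-\nu|\le\sqrt2|m|<\sqrt2\mu$, so $\nu>0$. Moreover,
\[
\dd t=\dd\sigma-\sqrt2\,\omega=\frac{\lambda-p}{\mu+\lambda}\,\dd\sigma .
\]
Since $\Delta t\le0$, we have $p\ge\lambda$ at some point. There $\mu>\lambda$, so $m\ne0$ and $\Gamma>p^2\ge\lambda^2$. This means $\nu>2\lambda$.

By \eqref{eq:h0}, $x=O$ would imply $2\lambda=\nu$, and $v=0$ would imply $p=\nu=0$. Both are excluded. The second identity in \eqref{eq:varpi} now reads
\[
\dd t+\frac{\nu-2\lambda}{\sqrt2\lambda}\,\dd\varphi=\frac{\Gamma-p^2}D\,\dd\sigma,
\]
which shows that $N\ge1$. Finally, the left side of \eqref{eq:eta} equals $\dd\sigma-\sqrt2(\mu-\lambda^2/\nu)\varpi$, and \eqref{eq:eta} follows from the first identity in \eqref{eq:varpi}.
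\end{proof}

Since $S>0$, we may introduce $q:=E\,P\cdot v/S$, the momentum conjugate to $\chi$, and $n:=m\cdot Jv/S$. Then $f=q^2+p^2/S^2$, and \eqref{eq:h0} gives
\begin{equation}\label{eq:energy}
n^2+p^2+\frac{(2p+\nu)^2}{2S^2}=\Gamma .
\end{equation}
The flow of $h$ rotates $v$ at the rate $E/\sqrt2$ and changes $q$ at the rate $-\partial_\chi h=-(2p+\nu)/(\sqrt2S)$. The flow of $f/2$ fixes $m$, rotates $v$ clockwise at the rate $p/S^2$, and changes $\chi$ and $q$ at the rates $q$ and $Ep^2/S^3$. Combining this with \eqref{eq:adj}, we obtain
\begin{equation}\label{eq:red}
\begin{aligned}
\dd p&=n\,\dd s,&\qquad \dd n&=-\Bigl(p+\frac{2p+\nu}{S^2}\Bigr)\dd s+\frac{Ep(2p+\nu)}{\sqrt2S^3}\,k\,\dd r,\\
\dd\chi&=qk\,\dd r,&\dd q&=-\frac{2p+\nu}{\sqrt2S^2}\,\dd s+\frac{Ep^2}{S^3}\,k\,\dd r .
\end{aligned}
\end{equation}

Thrust occurs only on the closed set $Z:=\{f=1\}$, which is non-empty by Lemma~\ref{lem:geod}. We call the components of its complement \emph{coasting arcs}, and set $Z_+:=Z\cap\{a>0\}$. The set $Z$ is governed by the function
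\[
U(p):=p^2+\frac{(2p+\nu)^2}{2p^2},\qquad U'(p)=\frac{2p^4-\nu(2p+\nu)}{p^3}.
\]
It tends to $+\infty$ at $0$ and at $\pm\infty$, and it has exactly two critical points, one positive and one in $(-\nu/2,0)$. Call the positive one $p_*$ and set $j:=\nu/p_*$. Then
\begin{equation}\label{eq:j}
2p_*^2=j(j+2),\qquad\nu=\nu(j),\qquad U(p_*)=(j+1)(j+2),
\end{equation}
with $\nu(j)$ as in \eqref{eq:nulambda}. Since $U(-\nu/2)=\nu^2/4<\Gamma$, the equation $U(p)=\Gamma$ has exactly one negative root $p_-$ with $U'(p_-)\le0$, and $p_-<-\nu/2$. It has at most one root $p_+\ge p_*$. If $p_+$ exists, then $U(p_*)\le\Gamma<\nu^2/2$, and so
\begin{equation}\label{eq:large}
j>j_0>2.38,\qquad\Gamma>14.8 .
\end{equation}

\begin{lemma}[Points of thrust]\label{lem:Z}
The following hold.
\begin{enumerate}
\item[(i)] On $Z$ we have $\sqrt2\,pn=q(2p+\nu)$, $p\ne0$ and $U(p)=\Gamma$.
\item[(ii)] At an end of a coasting arc that lies in $Z$, we have $p=p_+$ or $p=p_-$.
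\item[(iii)] If $Z_+$ has positive measure, then $\Gamma=U(p_*)$, and almost everywhere on $Z_+$
\begin{equation}\label{eq:sing}
p=S=p_*,\qquad q=n=0,\qquad\dd\kappa=\frac{2p_*+\nu}{\sqrt2E^2}\,\dd\sigma=-\frac\nu{\sqrt2}\,\eta\,\dd\sigma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y:=pn-q(2p+\nu)/\sqrt2$. The computation behind \eqref{eq:red} shows that the derivative of $f$ along the flow of $h$ is $2Y/S$. By antisymmetry of the Poisson bracket,
\[
\dot f=2aY/S,\qquad 0=\dot h=-kY/S .
\]
Near a point with $Y\ne0$ we thus have $k=0$ and $a>0$, and $f$ is strictly monotone. Such a point is not in $Z$. Hence $Y=0$ on $Z$. As $\nu\ne0$ and $q^2=1-p^2/S^2$ on $Z$, this excludes $p=0$. Substituting $n$ into \eqref{eq:energy} gives $U(p)=\Gamma$.

(ii) At such an end $f=1$ and $\dd f/\dd s=0$, while $f<1$ on the arc. So the one-sided derivative $\dd Y/\dd s$ is non-positive. By \eqref{eq:energy}, \eqref{eq:red} and (i), it equals
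\[
\Gamma-2p^2-\frac{p(2p+\nu)}{S^2}-\sqrt2\,qn=\frac{\nu(2p+\nu)}{2p^2}-p^2=-\frac12\,p\,U'(p).
\]
Hence $pU'(p)\ge0$, which singles out the roots $p_\pm$.

(iii) On $Z$ the function $p$ takes finitely many values, none equal to $-\nu/2$. A Lipschitz function has derivative zero almost everywhere on each of its level sets. So almost everywhere on $Z_+$ we get $n=0$, then $q=0$ and $S^2=p^2$, and then $\dot q=\dot n=0$. The equation for $q$ gives $k\,\dd r=(2p+\nu)\,\dd\sigma/(\sqrt2E^2)$. With this, the equation for $n$ becomes $U'(p)=0$. At the negative critical point $U<\nu^2/4<\Gamma$, so $p=p_*$. The last equality in \eqref{eq:sing} follows from $D=(j+2)^2E^2/2$ and $p_*\nu+2\Gamma=(j+2)^3/2$.
\end{proof}

\section{Curvature estimates for closed timelike curves}

We first estimate the form \eqref{eq:eta} along coasting arcs, which leads to an identity for the cost. We then compare this identity with explicit curves, first for $(\mathrm P_T)$ and then for $(\mathrm F)$.

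In partial fractions,
\[
\eta(p)=-1+\frac{(\nu-2\lambda)(\nu-\lambda)}{2\nu(p+\nu-\lambda)}+\frac{(\nu+2\lambda)(\nu+\lambda)}{2\nu(p+\nu+\lambda)} .
\]
As $\lambda+\sqrt\Gamma<\nu$, the function $\eta$ is convex and decreasing on $[-\sqrt\Gamma,\sqrt\Gamma]$, with $\eta(0)=0$. Set $\delta_0:=\sqrt2-1$. Evaluating at the two endpoints and using $\Gamma<\nu^2/2$, we find
\begin{equation}\label{eq:etabounds}
-\delta_0<-\frac{2\Gamma}{\nu(2\sqrt\Gamma+\nu)}\le\eta\le\frac{2\Gamma}{\nu(2\sqrt\Gamma-\nu)} .
\end{equation}

On a coasting arc $k=0$ and $S$ is constant. Let $u:=S/\sqrt{S^2+2}$ and $e:=E/\sqrt{S^2+2}$; both are less than $1$. By \eqref{eq:energy} and \eqref{eq:red}, there is a phase $\theta$ with $\dd s=u\,\dd\theta$ and $\dd\sigma=e\,\dd\theta$ such that
\begin{equation}\label{eq:osc}
p=\bar p+A\cos\theta,\quad n=-\frac Au\sin\theta,\quad\bar p:=-\frac\nu{S^2+2},\quad A^2:=u^2\Bigl(\Gamma-\frac{\nu^2}{2(S^2+2)}\Bigr),
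\end{equation}
where $A>0$. We extend these formulas to all $\theta$; the bound $p^2\le\Gamma$ persists. One checks that $(\bar p+\nu\mp\lambda)^2-A^2=e^2(\nu\mp2\lambda)^2/2$. Integrating the partial fractions therefore gives
\begin{equation}\label{eq:half}
\int_0^\pi\eta\,\dd\theta=\pi\Bigl(\frac{\sqrt2}e-1\Bigr)>\pi\delta_0 .
\end{equation}
Note also that $p\ge0$ is possible only at distance less than $\pi/2$ from $2\pi\mathbb Z$.

In $(\mathrm F)$ there are two \emph{terminal} coasting arcs, containing the endpoints of the path, where $p=q=0$. We call a terminal arc \emph{short} if $p=p_+$ at its other end and $p>0$ in between.

\begin{lemma}[Estimate for coasting arcs]\label{lem:coast}
Let $C$ be a coasting arc. Then $\int_C\eta\,\dd\sigma>-\pi\delta_0$. Moreover, $\int_C\eta\,\dd\sigma>0$ if both ends of $C$ lie in $Z$, or if $p_+$ exists and $C$ is terminal but not short.
\end{lemma}

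\begin{proof}
Split $C$ into full periods and a remainder of phase length less than $2\pi$. The full periods contribute positively. On the remainder, $\eta<0$ only on a set of length less than $\pi$. So the first claim follows from \eqref{eq:etabounds}.

For the second claim, suppose first that $p=p_\pm$ with the same sign at both ends. By \eqref{eq:red}, $\dd(\sqrt2q-n)=p\,\dd s$ on $C$. By Lemma~\ref{lem:Z}(i), $\sqrt2q-n=-\nu n/(2p_\pm+\nu)$ at the ends. Integrating the equation for $n$ as well, we obtain
\begin{equation}\label{eq:same}
(2p_\pm+\nu)\int_Cp\,\dd s=\nu\int_C\Bigl(p+\frac{2p+\nu}{S^2}\Bigr)\dd s .
\end{equation}

\medskip\noindent\textbf{Case 1: $p=p_-$ at both ends.}
Then \eqref{eq:same} reads
\[
\Bigl(2p_--\frac{2\nu}{S^2}\Bigr)\int_Cp\,\dd s=\frac{\nu^2}{S^2}\int_C\dd s .
\]
So $p$ has negative mean on $C$, and Jensen's inequality gives the claim.

\medskip\noindent\textbf{Case 2: $p\ge0$ at both ends.}
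Suppose that $C$ contains an odd multiple of $\pi$. Then $C$ arises from at least two half-periods by adding or removing, at each end, a piece of length less than $\pi/2$ on which $\eta\le0$. Hence $\int_C\eta\,\dd\theta>2\pi\delta_0-\pi\delta_0>0$.

Otherwise $p$ is unimodal on $C$. If $C$ is terminal, it is then short. If not, then $p>p_+$ in the interior of $C$. Since $S\ge p_+$, we have $(2p+\nu)/S^2<p\,(2p_++\nu)/p_+^3$ there. Now \eqref{eq:same} gives $2p_+^4<\nu(2p_++\nu)$, contradicting $U'(p_+)\ge0$.

\medskip\noindent\textbf{Case 3: $p\ge0$ at one end and $p=p_-$ at the other.}
Here $p_+$ exists. We have $p_-<-\nu/2<\bar p$, so the phase at the second end lies at a distance $\delta<\pi/2$ from an odd multiple of $\pi$. Thus $C$ arises from at least one half-period by adding or removing a piece at each end. The piece at the first end lowers $\int\eta\,\dd\theta$ by at most $\pi\delta_0/2$. At the second end, Lemma~\ref{lem:Z}(i) gives
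\[
|n|\le\frac1{\sqrt2}\Bigl(2-\frac\nu{|p_-|}\Bigr)\le\frac{2\sqrt\Gamma-\nu}{\sqrt{2\Gamma}},\qquad\delta\le\tan\delta=\frac{u|n|}{\bar p-p_-}.
\]
By \eqref{eq:etabounds}, this piece lowers the integral by at most
\[
\frac{\sqrt{2\Gamma}}{\nu(\bar p-p_-)}<\frac1{\bar p-p_-}.
\]
Now $\Gamma-p_-^2=\frac12(2-\nu/|p_-|)^2<2$, so $|p_-|>3.5$ by \eqref{eq:large}. Since $S\ge|p_-|>\nu/2$, we get $|\bar p|<2|p_-|/(p_-^2+2)<0.5$. Altogether,
\[
\int_C\eta\,\dd\theta>\pi\delta_0-\frac{\pi\delta_0}2-\frac13>0.\qedhere
\]
\end{proof}

\begin{proposition}[Cost identity]\label{prop:cost}
For a minimiser of $(\mathrm P_T)$ or $(\mathrm F)$ we have $p_+=p_*$, $\lambda=\lambda(j)$ and $j_0<j<j_1:=1+\sqrt5$. Moreover,
\begin{equation}\label{eq:cost}
\kappa=2\pi(\nu-\lambda)N+\frac{\nu T}{\sqrt2}+\frac\nu{\sqrt2}\sum_C\int_C\eta\,\dd\sigma+\int_{Z\setminus Z_+}\dd\kappa,
\end{equation}
where the sum runs over all coasting arcs.
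\end{proposition}

\begin{proof}
We have $\dd\sigma=0$ on $Z\setminus Z_+$. Integrating \eqref{eq:eta} over the whole path and using \eqref{eq:sing} gives
\[
\int_{Z_+}\dd\kappa=-\frac\nu{\sqrt2}\int_{Z_+}\eta\,\dd\sigma=2\pi(\nu-\lambda)N+\frac{\nu T}{\sqrt2}+\frac\nu{\sqrt2}\sum_C\int_C\eta\,\dd\sigma .
\]
This holds also if $Z_+$ is a null set, and it implies \eqref{eq:cost}. By Lemma~\ref{lem:coast}, only the terminal arcs can contribute negatively. So the right side exceeds $\pi\nu-\sqrt2\pi\delta_0\nu>0$, and $Z_+$ has positive measure. Lemma~\ref{lem:Z}(iii) now gives $\Gamma=(j+1)(j+2)$, that is, $\lambda=\lambda(j)$. The inequalities $\nu^2/4<\Gamma<\nu^2/2$ are equivalent to $j_0<j<j_1$.
\end{proof}

From here on, $p_*$, $\nu$, $\lambda$ and $\Gamma=(j+1)(j+2)$ are functions of $j>j_0$. Since $\nu$ is increasing in $j$, we may also regard them as functions of $\nu$; subscripts $\nu$, $j$, $\chi$, $y$ and $\rho$ will denote derivatives. From $\Gamma=\min_{p>0}U$ we get $2\lambda\lambda_\nu=\nu-(2p_*+\nu)/p_*^2>0$, and hence
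\begin{equation}\label{eq:lambdanu}
\frac1{2\lambda_\nu^2}=1-\frac{4(j+1)}{(j^2-2)^2}.
\end{equation}
So $\lambda_\nu$ decreases strictly from $+\infty$ to $1/\sqrt2$. Let $H_j$ be the helix with constant $S=p_*$, constant radius given by $\lambda\cosh R=p_*+\nu$, and increasing $\varphi$. These helices appear in \cite[Section 4]{Nat12}.

\begin{lemma}[Helices]\label{lem:helix}
Along $H_j$ we have $\dd t=\sqrt2(1-\lambda_\nu)\,\dd\varphi$, and \eqref{eq:eta} and \eqref{eq:sing} hold. One turn has total curvature $2\pi(\nu-\lambda)-\nu\,\Delta t/\sqrt2$.
\end{lemma}

\begin{proof}
With $m=\lambda\partial_\varphi$ and $p=p_*$ we have $|m|=\lambda\sinh R=(j+2)E/\sqrt2$. So \eqref{eq:h0} holds, and with it \eqref{eq:eta}. Next,
\[
\frac{\dd t}{\dd\varphi}=\coth\chi\sinh R-\sqrt2(\cosh R-1)=\sqrt2+\frac{(2p_*+\nu)/p_*^2-\nu}{\sqrt2\lambda}=\sqrt2(1-\lambda_\nu).
\]
The curvature element is $S(\sqrt2-\tanh\chi\coth R)\,\dd\sigma=p_*(j+2)\,\dd\sigma/(\sqrt2E^2)$, which is \eqref{eq:sing}. The last claim follows by integrating \eqref{eq:eta}.
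\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The function $2\pi(\nu-\lambda)+\nu T/\sqrt2$ is strictly convex in $\nu$. It attains its minimum $\mathcal K(T)$ at the unique $j=j(T)$ with $\lambda_\nu=1+T/(2\sqrt2\pi)$. By Lemma~\ref{lem:helix}, one turn of $H_{j(T)}$ is a $T$-loop with $\TC^\circ=\mathcal K(T)$.

Conversely, consider a minimiser of $(\mathrm P_T)$. Every coasting arc has both ends in $Z$. So Lemma~\ref{lem:coast} and \eqref{eq:cost} give $\kappa\ge\mathcal K(T)$, and equality must hold. Hence $j=j(T)$, $N=1$, there are no coasting arcs, and $Z\setminus Z_+$ is a null set. By \eqref{eq:sing}, the minimiser is one turn of $H_{j(T)}$. Proposition~\ref{prop:exist} transfers the bound and the equality case to all $T$-loops.

For $T=0$, equation \eqref{eq:lambdanu} with $\lambda_\nu=1$ has the solution $j=1+\sqrt3$. There $\lambda^2=p_*^2=3+2\sqrt3$ and $\nu=(1+\sqrt3)\lambda$. Thus $\mathcal K(0)=2\pi\sqrt3\lambda=2\pi\sqrt{9+6\sqrt3}$, $\cosh R=2+\sqrt3$, and $t$ is constant.
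\end{proof}

We turn to $(\mathrm F)$. Let $\sinh\chi_*=p_*$, and consider the domain
\[
\mathcal D:=\{(\nu,\chi):j_0\le j\le j_1,\ \chi\ge\chi_*\}.
\]
For $(\nu,\chi)\in\mathcal D$, define $p(\theta)$ by \eqref{eq:osc} with $S=\sinh\chi$. Let $\theta_1,\theta_2\in[0,\pi/2)$ be determined by $p(\theta_1)=p_*$ and $p(\theta_2)=0$. We write $\int_{\rm arc}$ for integration over $-\theta_1\le\theta\le\theta_2$. Define $w\ge0$ by $\cosh\chi=\cosh\chi_*\cosh w$, and set
\begin{equation}\label{eq:F}
W:=w+\frac\nu{\sqrt2}\int_{\rm arc}\eta\,\dd\sigma,\qquad F:=2\pi(\nu-\lambda)+2W .
\end{equation}
We also use the abbreviations
\[
q_1:=\sqrt{1-p_*^2/S^2},\qquad\zeta:=1-\frac{(2p+\nu)(p+\nu-\lambda\lambda_\nu)}{D},\qquad I:=\int_{\rm arc}\zeta\,\dd\sigma .
\]

\begin{lemma}[Nat\'ario's loops]\label{lem:loops}
In the interior of $\mathcal D$,
\begin{equation}\label{eq:dW}
W_\chi=q_1-\int_{\rm arc}\frac{2p+\nu}{\sqrt2S^2}\,\dd s,\qquad W_\nu=\frac I{\sqrt2}.
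\end{equation}
At an interior point with $F_\nu=0$, there is a closed timelike curve with $\TC=F$. It consists of an arc of $H_j$ and two geodesic segments, each meeting the helix at the angle $w$.
\end{lemma}

\begin{proof}
On the arc, define the angle $\tilde B\in(-\pi/2,\pi/2)$ by $\sqrt D\sin\tilde B=n$ and $\sqrt D\cos\tilde B=E(2p+\nu)/(\sqrt2S)$. By \eqref{eq:energy} and \eqref{eq:red}, $\dd\tilde B=-(p\nu+2\Gamma)\,\dd\sigma/(\sqrt2D)$. Hence $p\,\dd\tilde B=\nu\eta\,\dd\sigma/\sqrt2$. Let $B:=|\tilde B|$, viewed as a function of $p$, $\nu$ and $\chi$. At $p=p_*$ it takes the value $B_*$ with $\cos B_*=\tanh\chi_*\coth\chi$. One checks by differentiation in $\chi$ that
\[
w=\int_{\chi_*}^\chi\frac{\dd\chi}{q_1},\qquad B_*=\int_{\chi_*}^\chi\frac{p_*\,\dd\chi}{S^2q_1},\qquad\text{so}\qquad w-p_*B_*=\int_{\chi_*}^\chi q_1\,\dd\chi .
\]
Integration by parts now gives
\[
W=\int_{\chi_*}^\chi q_1\,\dd\chi-\Bigl(\int_{p_*}^{\bar p+A}+\int_0^{\bar p+A}\Bigr)B\,\dd p .
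\]
Differentiate this formula. The upper limit $\bar p+A$ contributes nothing, as $B$ vanishes there. The explicit dependence on $p_*$ contributes $-B_*+B_*=0$. For either derivative $\partial$, we have
\[
-\partial B\,|\dd p|=\partial(\ln\cos B)\,\frac{2p+\nu}{\sqrt2}\,\dd\sigma .
\]
Since $\partial_\chi\ln\cos B=-1/(SE)$ and $\partial_\nu\ln\cos B=\zeta/(2p+\nu)$, this proves \eqref{eq:dW}.

To construct the curve, leave $H_j$ by a boost of rapidity $w$ in the outward radial direction, and then follow the geodesic until $\lambda\cosh R=\nu$. The relation \eqref{eq:h0}, with $m=\lambda\partial_\varphi$ and $p=\lambda\cosh R-\nu$, is preserved by the boost and by the geodesic flow. So the segment is described by \eqref{eq:osc} on $[-\theta_1,\theta_2]$. Its projection lies on a circle on which $p$ drops below $-\nu/2$, because $\Gamma>\nu^2/4$. Thus $v\cdot m$ changes sign on this circle, which therefore does not enclose $O$. Hence the segment subtends an angle $\Delta\varphi<\pi$.

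Take an arc of $H_j$ of angle $2\pi-2\Delta\varphi$, centred at $t=\varphi=0$. Attach the segment at its end, and the image of the segment under $(t,\varphi)\mapsto(-t,-\varphi)$ at its beginning. The projection closes up with $N=1$. The form $\dd t-\sqrt2(1-\lambda_\nu)\,\dd\varphi$ vanishes along the helix, and by \eqref{eq:varpi} it equals $\zeta\,\dd\sigma$ on the segments. So
\[
\Delta t=2\sqrt2\pi(1-\lambda_\nu)+2I=\sqrt2F_\nu .
\]
If $F_\nu=0$, the curve is closed. By \eqref{eq:eta} and Lemma~\ref{lem:helix}, its total curvature is then $F$.
\end{proof}

\begin{lemma}[The critical point]\label{lem:crit}
The function $F$ has exactly one critical point in the interior of $\mathcal D$, and it attains its minimum over $\mathcal D$ there and nowhere else.
\end{lemma}

\begin{proof}
Set $y:=S^2$, $c:=\Gamma/\nu^2=2(j+1)/j^3$ and $\rho:=p/p_*$. On the arc, $0\le\rho\le\sqrt{2+2/j}<1.69$, and
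\[
\zeta=\frac{(1-\rho)(\rho+1+2/j)}d,\qquad d:=\rho^2+2j\rho+d_0,\qquad d_0:=\frac{j^2}2+2+\frac2j>5.67 .
\]
Differentiation gives
\[
-d^2\zeta_\rho=\Bigl(2j-\frac2j\Bigr)\rho^2+\Bigl(2d_0+2+\frac4j\Bigr)\rho+\frac{2d_0}j+2j+4,\qquad d\,\zeta_j=\frac{2(\rho-1)}{j^2}-\zeta d_j,
\]
where $0<d_j<d/2$. Compare the coefficients of the first polynomial with those of $d^2$, and evaluate $\zeta$ at $\rho=0$ and $\rho=1.69$. For $j\ge2.38$ this yields
\begin{equation}\label{eq:zeta}
-0.43<\zeta_\rho<0,\qquad-0.15<\zeta<0.33,\qquad
\begin{cases}\zeta_j>-0.23&\text{if }\rho\le1,\\ \zeta_j\ge0&\text{if }\rho\ge1.\end{cases}
\end{equation}
From \eqref{eq:energy} and \eqref{eq:osc},
\[
\tan^2\theta_1=\frac{j+2}j\cdot\frac{(y-p_*^2)(y+2)}{(y+j+2)^2},\qquad\tan^2\theta_2=(y+2)\Bigl(cy-\frac12\Bigr).
\]
So $\theta_1$ increases with $y$, and $\theta_1<0.95$. Since $\zeta<0$ only for $|\theta|<\theta_1$, we obtain $-0.3<I<0.52$.

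\medskip\noindent\textbf{Step 1: existence and location.}
The function $F$ is continuous on $\mathcal D$ and tends to $+\infty$ as $\chi\to\infty$. By \eqref{eq:dW}, $F_\chi<0$ near $\chi=\chi_*$. Moreover, $F_\nu=2\pi(1-\lambda_\nu)+\sqrt2I$ tends to $-\infty$ as $j\downarrow j_0$, and is positive whenever $\lambda_\nu\le0.93$. By \eqref{eq:lambdanu}, the latter holds for $j\ge2.85$. Hence the minimum is attained, and only in the interior. Every critical point satisfies $\lambda_\nu>0.93$ and $j<2.85$. From now on we assume $j<2.85$, so that
\[
5.2<p_*^2<6.92,\qquad\nu>5.4,\qquad\Gamma>14.8,\qquad c>0.33 .
\]

\medskip\noindent\textbf{Step 2: the variable $\chi$.}
At the two ends of the arc, $|n|$ equals $n_1:=(j+2)q_1/\sqrt2$ and $n_2:=\sqrt{\Gamma-\nu^2/(2y)}$, respectively. By \eqref{eq:osc},
\[
\int_{\rm arc}(2p+\nu)\,\dd s=\nu u^3(\theta_1+\theta_2)+2u^2(n_1+n_2).
\]
Therefore $W_\chi=q_1(1-\Xi)$, where
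\[
\sqrt2\,\Xi=\frac{\theta_1}{\tan\theta_1}\cdot\frac{j(j+2)u^2}{\sqrt2(y+j+2)}+\frac{\sqrt2(j+2)}{y+2}+\frac{\nu u\theta_2}{q_1(y+2)}+\frac{2n_2}{q_1(y+2)} .
\]
For $y\le15$ we have
\[
\frac{\theta_1}{\tan\theta_1}>0.67,\qquad u^2>0.72,\qquad u\ge q_1,\qquad\theta_2>1.24,\qquad\frac{n_2^2}{q_1^2}>14.8\,\frac{y-2}{y-5.2}.
\]
The four terms then exceed $0.17$, $0.36$, $0.39$ and $0.52$, so $\Xi>1$.

Now let $y\ge15$. Then $\tan\theta_2\ge\max\{8.6,(y+2)/2\}$ and $0<y\,\partial_y\ln\tan\theta_2<1.06$. Hence
\begin{equation}\label{eq:theta2}
0<\partial_y\theta_2<\frac{1.06}{y\tan\theta_2},\qquad y\,\partial_y\ln\theta_2<0.09 .
\end{equation}
The factors $\theta_1/\tan\theta_1$, $u/q_1$ and $n_2/q_1$ decrease with $y$. So $y\,\partial_y\ln$ of the first term is at most $2/17-15/19.85<-0.63$, and for the other three it is at most $-15/17+0.09$. Thus $y\,\partial_y\ln\Xi<-0.63$. It follows that $W_\chi$ vanishes at exactly one value $y(j)>15$, which depends smoothly on $j$. As $\partial_\chi=2\coth\chi\cdot y\,\partial_y$ and $q_1>0.73$, we have $W_{\chi\chi}>0.9$ there.

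\medskip\noindent\textbf{Step 3: the variable $\nu$.}
For $y\ge15$, write $I=e\int_{-\theta_1}^{\theta_2}\zeta\,\dd\theta$, where
\[
\rho=-\frac j{y+2}+u\alpha\cos\theta,\qquad\alpha^2:=2+\frac2j-\frac{j^2}{2(y+2)} .
\]
Here $1.56<\alpha<1.69$ and $u>0.93$. The lower limit contributes nothing to the derivatives of $I$, since $\zeta$ vanishes there. We have
\[
0<(y+2)^2\rho_y=j+\Bigl(\frac\alpha u+\frac{uj^2}{4\alpha}\Bigr)\cos\theta<2.85+3.2\cos\theta .
\]
Also $\theta_1+\theta_2<2.53$ and $\int_{\rm arc}\cos\theta\,\dd\theta<1.82$. By \eqref{eq:zeta} and \eqref{eq:theta2}, the contributions to $(y+2)^2I_y$ from the integrand, the upper limit and the factor $e$ lie in $(-5.61,0)$, $(0,0.8)$ and $(-0.28,0.28)$, respectively. Therefore
\[
|W_{\nu\chi}|=\sqrt{2y(y+1)}\,|I_y|<\frac{5.9\sqrt{2y(y+1)}}{(y+2)^2}<0.45 .
\]
Next, $\rho_j<0$, so $\zeta_\rho\rho_j>0$. The formula for $\tan\theta_2$ gives $|\partial_j\theta_2|<0.07$. By \eqref{eq:zeta}, $I_j>-0.33\cdot0.07-0.23\pi/2>-0.4$. Since $\nu_j=(2j+3)\sqrt{j/(2j+4)}$ lies in $(4,4.72)$, we get $W_{\nu\nu}=I_j/(\sqrt2\nu_j)>-0.08$. Finally, at a critical point, differentiating \eqref{eq:lambdanu} gives
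\[
-\pi\lambda_{\nu\nu}=\frac{\pi\lambda_\nu^3}{\nu_j}\cdot\frac{12j^2+16j+8}{(j^2-2)^3}>\frac{\pi\cdot0.93^3\cdot0.658}{4.72}>0.35 .
\]
So at every critical point, the Hessian of $F/2$ has diagonal entries greater than $0.27$ and $0.9$, and off-diagonal entries of modulus less than $0.45$. It is positive definite. The restriction of $F$ to the curve $y=y(j)$ thus has positive second derivative at each of its critical points, and so it has only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:loops} and~\ref{lem:crit}, there is a closed timelike curve of the stated shape with $\TC=\min F$. So a minimiser of $(\mathrm F)$ has $\kappa\le\min F$. We prove the reverse inequality by means of \eqref{eq:cost}.

Suppose that the final coasting arc is short and starts at $r_1$. By \eqref{eq:red}, $q$ decreases strictly to $0$ along it. So $q(r_1)>0$, and $n(r_1)>0$ by Lemma~\ref{lem:Z}(i). The arc is therefore the one in \eqref{eq:F}, for its value of $\chi$.

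We claim that it is preceded by a corner of angle $w$. Let $(r_0,r_1]$ be the largest interval of this form on which $p>0$ and $q>0$. On it, consider
\[
\Psi:=q-\sqrt{1-p^2/S^2}.
\]
We have $\Psi\le0$, with equality exactly on $Z$. Since $U(p)\ge\Gamma$ for all $p>0$, equation \eqref{eq:energy} gives $\sqrt2\,p|n|\le(2p+\nu)\sqrt{1-p^2/S^2}$. On coasting arcs it follows that
\[
S^2\,\frac{\dd\Psi}{\dd s}=\frac{pn}{\sqrt{1-p^2/S^2}}-\frac{2p+\nu}{\sqrt2}\le0 .
\]
So $\Psi$ is non-increasing. As $\Psi(r_1)=0$, it vanishes identically. Hence $[r_0,r_1]\subset Z$ and $p=p_*$ on this interval. In particular $r_0>0$, $q(r_0)=0$ and $S(r_0)=p_*$. On $(r_0,r_1]$ we have $n>0$, so $a=0$ almost everywhere. Thus $v$ follows a geodesic of $|\cdot|_{\rm hyp}$ from its point nearest to the origin, at distance $\chi_*$, out to distance $\chi$. This costs $w$, which proves the claim.

In the same way, a short initial arc is followed by a corner of the corresponding angle $w$. There $q<0$, so the two corners are disjoint. Each short arc therefore contributes $W(\nu,\chi)$ to \eqref{eq:cost}, when taken together with its corner. All other coasting arcs contribute positively by Lemma~\ref{lem:coast}. Since $\min_\chi W(\nu,\chi)\le W(\nu,\chi_*)<0$, we conclude that
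\[
\kappa\ \ge\ 2\pi(\nu-\lambda)+2\min_\chi W(\nu,\chi)\ \ge\ \min F .
\]

Equality must hold throughout. So $N=1$, both terminal arcs are short, and there are no other coasting arcs. Up to a null set, $Z\setminus Z_+$ consists of the two corners. By \eqref{eq:sing}, the part between them is an arc of $H_j$. For both terminal arcs, $(\nu,\chi)$ minimises $F$, so it is the critical point of Lemma~\ref{lem:crit}. The minimiser is thus the curve of Lemma~\ref{lem:loops}, and Proposition~\ref{prop:exist} completes the proof.
\end{proof}

\begin{remark}[Numerical values]
The minimiser in Theorem~\ref{thm:B} belongs to the family of closed curves considered in \cite[Section 5]{Nat12}, so it is also the unique minimiser within that family. Nat\'ario's numerical minimisation gives $\tanh\chi_*\approx0.930597$, $w\approx1.16765$ and total curvature approximately $24.9927$. We quote these decimals from his paper; they are not used in the proofs. By the rocket equation, Theorem~\ref{thm:A} shows that a periodic closed timelike journey requires a mass ratio greater than $10^{12}$.
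\end{remark}

\begin{remark}[Smooth curves]
Rounding off the two corners of the minimiser inside shrinking neighbourhoods changes its total curvature by an amount tending to zero. Hence $\min F$ is also the infimum of the total integrated acceleration over closed timelike curves that are smooth away from the base point, which is the quantity Malament asked for. By uniqueness, it is not attained in that class.
\end{remark}

\end{document}
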